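\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title[Amalgamation, degeneration, and spun trisections]{Amalgamation, degeneration, and trisections of spun 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genus $g$ Heegaard splitting of a closed 3-manifold gives a genus $3g$ trisection of its spin. We show that this trisection can be far from minimal even when the splitting is minimal: for every $n$ there is a hyperbolic homology sphere of Heegaard genus at least $6n-1$ whose spin has trisection genus at most $15n+66$. The examples offer two opportunities for Heegaard genus to degenerate, which exclude one another in dimension three but are compatible after spinning.
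\end{abstract}

\maketitle

\section{Introduction}

Heegaard splittings of 3-manifolds have a 4-dimensional counterpart in the trisections of Gay and Kirby \cite{GK}, and spinning links the two theories directly. If $N^\circ$ is a closed 3-manifold $N$ with an open ball removed, the \emph{spin} of $N$ is the 4-manifold $\Sp(N)=\partial(N^\circ\times D^2)$. Meier \cite{Meier} turned each genus $g$ Heegaard splitting of $N$ into a genus $3g$ trisection of $\Sp(N)$. This trisection is minimal whenever $\pi_1(N)$ has rank $g$. His work leaves open whether minimal splittings always spin to minimal trisections (Problem~\ref{prob}). We show that they do not.

\begin{theorem}\label{thm:main}
For every positive integer $n$ there is a closed hyperbolic homology 3-sphere $N_n$ of Heegaard genus at least $6n-1$ such that $\Sp(N_n)$ has a $(15n+66,\,5n+22)$-trisection.
\end{theorem}

Thus the trisection genus of $\Sp(N_n)$ falls short of $3g(N_n)$ by at least $3n-69$, and the ratio of the two is asymptotically at most $5/6$. We know of no earlier example with a strict inequality. The manifolds $N_n$ come from the following knots.

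\begin{theorem}\label{thm:knots}
For every positive integer $n$ there is a hyperbolic knot $K_n\subset S^3$ whose exterior has Heegaard genus at least $6n$, such that the spin of every Dehn surgery on $K_n$ has a $(15n+66,\,5n+22)$-trisection.
\end{theorem}

Any example of strict inequality must have rank smaller than Heegaard genus. Such manifolds were found by Boileau and Zieschang \cite{BZ}, Schultens and Weidmann \cite{SWrank}, and Li \cite{Li}. A small generating set does not by itself give a small trisection, however. One must also control the relators, the diffeomorphism type, and the tunnel number of the attaching link of the 2-handles.

Our starting point is an idea of Derby-Talbot \cite{DT}. He stabilizes a Heegaard splitting along arcs in an essential surface $F$ until it becomes an amalgamation. He deduces that if the Heegaard genus is $d$ less than the least genus of an amalgamation along $F$, then a minimal Heegaard surface meets $F$ in at least $d+\chi(F)$ curves. Degeneration of genus therefore takes up room, since many sheets of the Heegaard surface must pass through $F$. We build a knot exterior with two places where genus could degenerate by $n$. Each needs a stack of sheets running along the boundary torus, and the ends of the two stacks are interleaved. In dimension three only one stack fits, and every splitting of low genus is forced to be an expensive amalgamation. After multiplying by a disk, both stacks fit.

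The source of each single degeneration is the gluing of primitive annuli to non-primitive ones, as in Morimoto \cite{Mor}, Schultens--Weidmann \cite{SW} and Li--Qiu \cite{LQ}. Rearranging such annuli inside a solid torus is central to Li's work \cite{Lideg}.

Section~\ref{sec:background} contains definitions, the statement of the problem, and a lemma for building trisections. In Section~\ref{sec:knots} we construct the knots. In Section~\ref{sec:bounds} we bound the trisection genus above and the Heegaard genus below, and then prove the two theorems.

\section{Heegaard splittings and trisections}\label{sec:background}

\subsection{Basic definitions}

All manifolds are compact and orientable. We write $g(Y)$ for the genus of a surface or the Heegaard genus of a 3-manifold, minimized over all partitions of the boundary. If $\partial Y$ is connected then $\rank\pi_1(Y)\le g(Y)$. If $\partial Y$ has two components, one of them a torus, then $\rank\pi_1(Y)\le g(Y)+1$.

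Let $Y$ be a connected 3-manifold with boundary and let $\eps\colon\pi_1(Y)\to\{\pm1\}$ be a nontrivial character. We write $H_i(Y;\eps)$ for homology with coefficients in $\mathbb F_3$ twisted by $\eps$, and $h_i(Y;\eps)$ for its dimension. Homomorphisms $\pi_1(Y)\to S_3$ with sign $\eps$ correspond to twisted 1-cocycles, so there are $3^{1+h_1}$ of them. We have
\begin{equation}\label{eq:rank}
\rank\pi_1(Y)\ge h_1(Y;\eps)+1,\qquad h_1(Y;\eps)=h_2(Y;\eps)-\chi(Y).
\end{equation}
A product $\Omega\times S^1$ is acyclic if $\eps=-1$ on the circle factor. The exterior of a connected sum of $j$ trefoils has $h_1=h_2=j$.

A curve in a surface is \emph{significant} if it is neither trivial nor peripheral. We write $d$ for distance in the curve graph, whose vertices are the significant curves.

\subsection{Amalgamation}

A Heegaard surface is \emph{strongly irreducible} if it compresses to both sides and any two compressing disks on opposite sides intersect. We use the following form of untelescoping, due to Scharlemann and Thompson \cite{ST}, together with the amalgamation of Schultens \cite{Sch}.

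\begin{theorem}\label{thm:ST}
The exterior $X$ of a nontrivial knot in $S^3$ can be cut along a possibly empty collection of closed incompressible surfaces into blocks, each with a strongly irreducible Heegaard surface. All these surfaces have genus at most $g(X)$. If $G$ is one of the cutting surfaces and $Y^\pm$ are its two sides in $X$, then
\[ g(X)\ge g(Y^-)+g(Y^+)-g(G). \]
\end{theorem}

We call the cutting surfaces \emph{thin surfaces}. Each separates $X$, so the blocks are arranged in a tree.

\subsection{Trisections}

\begin{definition}
A \emph{$(g;k_1,k_2,k_3)$-trisection} of a closed 4-manifold is a decomposition into three pieces $\natural^{k_i}S^1\times B^3$ which meet pairwise in genus $g$ handlebodies and all together in a closed surface. If every $k_i$ equals $k$, it is a \emph{$(g,k)$-trisection}. The least possible $g$ is the \emph{trisection genus}.
\end{definition}

A stabilization raises $g$ and any one $k_i$ by one. We need the following fact from \cite{GK,MSZ}. Suppose a closed 4-manifold has one 0-handle, $k_1$ 1-handles, 2-handles along a link $J$, $k_3$ 3-handles and one 4-handle. Suppose that $J$ lies in a spine of one handlebody of a genus $g$ Heegaard splitting of $\#^{k_1}S^1\times S^2$. Then the manifold has a $(g;k_1,g-|J|,k_3)$-trisection.

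\begin{lemma}\label{lem:trisect}
Let $Y$ be obtained from a genus $k$ handlebody $V$ by attaching $m$ 2-handles. Let $W$ be obtained from $Y\times D^2$ by attaching $c$ 5-dimensional 2-handles. Then $\partial W$ has a $(k+2m+3c;\,k,\,k+c,\,k)$-trisection.
\end{lemma}

\begin{proof}
The manifold $W$ is $V\times D^2$ with $m+c$ 2-handles attached. Each attaching circle is determined up to isotopy by its conjugacy class in $\pi_1(V)$, and it has two framings. Hence any link $L\subset\partial(V\times I)$ representing these classes can be framed so that the resulting 4-dimensional 2-handlebody $B$ satisfies $B\times I\cong W$.

Regard $\partial(V\times I)$ as the double of $V$, with Heegaard surface $\partial V$. For the first $m$ components of $L$ take the attaching curves of $Y$. Choose $c$ disjoint short arcs in $\partial V$ missing these curves, and push copies of them into $V$ to form a trivial tangle. Dragging one endpoint of each arc around a loop in $\partial V$, we obtain a trivial tangle whose arcs, closed up by the short arcs, represent the remaining $c$ classes. Tubing $\partial V$ along this tangle gives a Heegaard surface of genus $k+c$ that contains a suitable link $L$.

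If a link lies in a Heegaard surface, push it off to one side and join each component back to the surface by a vertical arc. This gives a Heegaard splitting, with genus increased by the number of components, in which the link lies in a spine. Do this to $L$. The meridians of $L$ lie in the new surface, and we do the same to them. The final genus is $k+c+2(m+c)$.

Now $\partial W$ is the double of $B$. Its 2-handles are attached along $L$ and the meridians of $L$, and it has $k$ 3-handles. The fact quoted above finishes the proof.
\end{proof}

\subsection{The Spinning Problem}

Every $(g;k_1,k_2,k_3)$-trisection satisfies $g=\chi-2+k_1+k_2+k_3$, and each $k_i$ is at least the rank of the fundamental group. Since $\chi(\Sp(N))=2$ and $\pi_1(\Sp(N))=\pi_1(N)$, Meier's construction places the trisection genus of $\Sp(N)$ between $3\rank\pi_1(N)$ and $3g(N)$.

\begin{problem}[The Spinning Problem]\label{prob}
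Is the trisection genus of $\Sp(N)$ always equal to $3g(N)$?
\end{problem}

Theorem~\ref{thm:main} answers this negatively. We do not determine the exact trisection genus of our examples.

\section{The knots}\label{sec:knots}

Fix $n\ge1$ and put $h=3n$. Let $F$ denote a surface of genus $h$ with four boundary circles.

\subsection{A model}

We first build a tangle in three steps.

\emph{Step 1.} Take a genus $h$ handlebody $V_0$ containing a trivial tangle with two arcs: $a_0$, with endpoints $1,2$, and $b_0$, with endpoints $3,4$. Choose disjoint, jointly nonseparating curves $c_1,\dots,c_n\subset\partial V_0$ with the following property. Attaching 2-handles along them gives a handlebody of genus $h-n$ in which $b_0$ is a trivial arc with $n$ local trefoils tied in it.

Such curves exist. The sum of $n$ trefoils lies on a genus $n$ Heegaard surface of $S^3$, and so has a one-bridge position with respect to it. Let $b_0$ be the lower bridge, and let the $c_i$ bound a complete disk system of the upper handlebody missing the upper bridge. Then take the boundary sum of the lower handlebody with a genus $h-n$ handlebody containing $a_0$.

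\emph{Step 2.} Attach these 2-handles and add their cocores to the tangle. Then add a collar in which all strands are vertical, except that $n$ trefoils are tied in the strand above the point $4$. Position them with $n$ minima below the middle level of the collar and $n$ maxima above it.

\emph{Step 3.} Attach $n$ 1-handles and add their cores to the tangle. The first joins the strand above $1$ to the first cocore, and the others join each cocore to the next.

The result is a genus $h$ handlebody containing an arc $a$ with endpoints $1,2$ and an arc $b$ with endpoints $3,4$. Considered alone, $b$ is a trivial arc with $2n$ local trefoils. Call this the \emph{lower tangle}.

Above it place a product $(\text{surface})\times I$ with four vertical strands. In one strand tie 13 trefoils, one above another, each with one minimum and one maximum. On top place the \emph{upper tangle}, a second copy of the lower tangle. Glue it on so that the ambient manifold is $S^3$ and so that its endpoints $1,2,3,4$ are attached to the strands $2,3,4,1$. This gives the \emph{model knot}, which runs through the four strands in cyclic order.

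\subsection{Pieces}

The exterior of the model knot contains the following \emph{twisting surfaces}, listed from bottom to top:
\begin{itemize}
\item $\Sigma_0$, coming from $\partial V_0$;
\item $\Sigma_1$, the middle level of the collar in Step 2;
\item $\Sigma_2,\dots,\Sigma_{14}$, the levels separating the minimum from the maximum in each of the 13 trefoils;
\item $\Sigma_{15}$ and $\Sigma_{16}$, the copies of $\Sigma_1$ and $\Sigma_0$ in the upper tangle.
\end{itemize}
They cut the exterior into \emph{pieces} $E_0,\dots,E_{17}$, where $E_i$ lies between $\Sigma_{i-1}$ and $\Sigma_i$. They cut the boundary torus into meridional annuli, which we call \emph{walls}. We call $E_3,\dots,E_{14}$ the \emph{middle pieces}.

Each extremum of the knot contributes a solid torus with a longitudinal wall, attached to the rest of its piece by boundary sum. Apart from these solid tori, $E_0$ and $E_{17}$ are handlebodies without walls, and every other piece is a copy of $F\times I$ with walls $\partial F\times I$. In $E_1,E_2,E_{15},E_{16}$, one end of $F\times I$ carries $n$ further walls, coming from the handles of Steps 2 and 3. We call these \emph{marked annuli}. Their cores are jointly nonseparating. Let $F'$ denote $F$ with the marked annuli removed, pushed slightly into the piece.

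The \emph{thin levels} are the surfaces $F'$ in these four pieces, together with the surfaces $F\times\{1/2\}$ in $E_2,\dots,E_{15}$. For a twisting surface $\Sigma$, let $\D^-(\Sigma)$ and $\D^+(\Sigma)$ be the sets of significant curves that bound disks below and above $\Sigma$ in the complement of the thin levels. There are two exceptions: we set $\D^+(\Sigma_0)=\{c_1,\dots,c_n\}$, and define $\D^-(\Sigma_{16})$ symmetrically.

\subsection{Twisting}

Inserting a pure surface braid along $\Sigma_i$ changes the knot, but changes neither $S^3$ nor the pieces.

\begin{lemma}\label{lem:twist}
Pure braids can be inserted along the twisting surfaces so that, for each $\Sigma=\Sigma_i$:
\begin{enumerate}
\item $d(\D^-(\Sigma),\D^+(\Sigma))>6h+11$;
\item the braid acts trivially on $\operatorname{Hom}(\pi_1(\Sigma),S_3)$, with basepoint on $\partial\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
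We first show that each of the sets $\D^\pm$ misses a nonempty open subset of $\mathcal{PML}(\Sigma)$. This is clear for the two finite sets. Each of the others lies in the disk set of a trivial tangle in a handlebody of genus at least two, as one sees by capping off the adjacent thin level with such a tangle.

For a trivial tangle, choose a pants decomposition of $\Sigma$ by curves bounding disjoint disks, including one curve that cuts off each arc. Call a pair of pants \emph{inner} if it misses $\partial\Sigma$. The boundary of any disk either misses the decomposition or, by an outermost arc argument, has an essential arc in some pair of pants with both ends on the same cuff. That pair of pants is inner, since otherwise a meridian of the tangle would bound a disk. So no disk boundary satisfies the strict triangle inequalities in every inner pair of pants. These inequalities define a nonempty open set.

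The pure braid group is normal in the mapping class group and contains pseudo-Anosov elements \cite{Kra}. Conjugating one by a high power of another pseudo-Anosov map, we can put both of its fixed points in any given open set. Choose such a braid $\varphi_1$ with fixed points outside $\overline{\D^-}$. Choose another, $\varphi_2$, with fixed points outside $\overline{\D^+}$ and distinct from those of $\varphi_1$.

As $j\to\infty$, the sets $\varphi_1^{-j}\D^-$ and $\varphi_2^{j}\D^+$ converge uniformly to distinct filling, uniquely ergodic laminations. We now use the argument of Kobayashi and Hempel \cite{Kob,Hem}. If the distance between these sets were bounded along a subsequence, then a limit of connecting paths would join the two laminations by a finite chain with consecutive intersection numbers zero. They would then coincide. So the distance tends to infinity, and $\varphi_1^j\varphi_2^j$ works for $j$ large and sufficiently divisible.
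\end{proof}

Let $K_n$ be the resulting knot, $X$ its exterior, and $T=\partial X$. From now on $\eps$ denotes the nontrivial character of $\pi_1(X)$, which is $-1$ on meridians.

\begin{lemma}\label{lem:homology}
Let $X^-$ and $X^+$ be the two sides of the thin level in a middle piece. Then:
\begin{enumerate}
\item $\rank\pi_1(X^\pm)\ge h+2n+1$;
\item $h_1(X^\pm;\eps)\ge h+n+1$;
\item $H_2(E_i\cup E_{i+1};\eps)\ne0$ for $3\le i\le13$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:twist}(2) and van Kampen's theorem, twisting does not change the homomorphisms to $S_3$ of any of these submanifolds. It therefore preserves $h_1$ and $h_2$ for corresponding characters, and we may compute in the model.

For (1), fill in the arc containing $a$. The resulting group is the free product of a free group of rank $h$ with the group of a sum of at least $2n$ trefoils. Its meridional character has $h_1\ge h+2n$. Pull this character back to $X^\pm$ and apply \eqref{eq:rank}.

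A local trefoil splits off a trefoil exterior along an acyclic annulus, and so contributes one to $h_2(\,\cdot\,;\eps)$. This proves (3). The trefoils of Step 2 give $h_2(X^\pm;\eps)\ge n$, and $\chi(X^\pm)=-h-1$. So (2) follows from \eqref{eq:rank}.
\end{proof}

\section{Bounding genus}\label{sec:bounds}

Write $T=C\times S^1$, where the circles $\{\mathrm{pt}\}\times S^1$ are meridians and include the boundaries of all the levels above.

\subsection{Upper bounds}

We first supply both degenerations by hand. Read the arc $a$ starting from its endpoint $1$, and the arc $b$ starting from its endpoint $4$. The twisting surfaces divide them in the same pattern, with cocores of 2-handles corresponding to minima and cores of 1-handles to maxima. This matches two arcs of $C$, reversing orientation. Attach a rectangle $B_1$ to $C$ along two opposite sides according to this matching. In the same way attach a rectangle $B_2$ for the upper tangle. Set
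\[ X^*=X\cup\bigl((B_1\cup B_2)\times S^1\bigr). \]
The two rectangles are untwisted and interleaved, so $X^*$ is orientable and its boundary is a single torus.

In a thin level of a middle piece, choose disjoint arcs $\delta_1$, from strand $2$ to strand $1$, and $\delta_2$, from strand $4$ to strand $1$. Let $X'$ and $Y$ be obtained from $X$ and $X^*$ by drilling out these arcs. Then $\partial Y$ is connected of genus three.

\begin{lemma}\label{lem:Y}
The manifold $Y$ is obtained from a handlebody of genus $k=5n+19$ by attaching $k-3$ 2-handles.
\end{lemma}

\begin{proof}
Let $\widehat X$ be the exterior of the lower tangle together with $B_1\times S^1$. The surfaces $\Sigma_0$ and $\Sigma_1$ extend across $B_1\times S^1$ to closed surfaces, which cut $\widehat X$ into three parts.

In the bottom part, the two solid tori of $E_0$ are joined along longitudinal annuli. This part is therefore a handlebody of genus $h+2$.

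In the second part, $F\times I$ is closed up to a product $\widehat F\times I$, with $\widehat F$ of genus $h+2$. Each of the $n$ solid tori of $E_1$ is glued along its longitudinal wall to a marked annulus, and so is absorbed into a collar. The disk along which it was summed becomes the cocore of a 1-handle. So this part is $\widehat F\times I$ with $n$ 1-handles attached on top. The third part has the same description upside down.

It follows that $\widehat X$ can be built from a ball using $h+2+n$ 1-handles. It can also be built from $\partial\widehat X\times I$ using $n$ 1-handles. (We do not count handles of higher index.) The inserted braids affect neither count.

Now build $Y$ from the bottom. The lower copy of $\widehat X$ takes $h+2+n$ 1-handles. The 13 middle trefoils take one each, and so do the two drilled arcs. The boundary of the upper copy of $\widehat X$ is the union of $F$ and two annuli, so attaching its collar along $F$ takes two more. The rest of the upper copy takes $n$. The total is $h+2n+19=k$. The complement of the resulting handlebody is a compression body whose negative boundary has genus three.
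\end{proof}

The rectangles cannot both be embedded in a collar of $C$. The next lemma shows that they cost only boundedly many handles in dimension five.

\begin{lemma}\label{lem:five}
Let $N$ be any Dehn filling of $X$. Then $N^\circ\times D^2$ is obtained from $Y\times D^2$ by attaching three 2-handles.
\end{lemma}

\begin{proof}
The manifold $N^\circ$ is obtained from $X'$ by attaching 2-handles along the meridians $\mu_1,\mu_2$ of $\delta_1,\delta_2$ and along the filling slope $\sigma$.

Let $e_1$ be the free side of $B_1$ that joins strands $2$ and $3$, and let $\ell_1\subset C$ be the arc with the same endpoints that passes through the upper tangle but not the lower one. Let $e_2$ be the free side of $B_2$ that joins strands $3$ and $4$, and let $\ell_2\subset C$ be the arc with the same endpoints that passes through the lower tangle but not the upper one. The annulus $\ell_i\times S^1\subset T$ contains exactly one foot of $\delta_i$ and no foot of the other drilled arc. Identify $C$ with a copy $C\times\{\mathrm{pt}\}$ that misses all the feet.

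The region $B_i\times S^1$ consists of a 1-handle with core $e_i$ and a 2-handle. The 2-handle is attached along $r_ie_i(r_i')^{-1}e_i^{-1}$, where $r_i,r_i'$ are the meridians at the ends of $e_i$.

Fix a spin structure on $N^\circ$. The meridians $r_i$ and $r_i'$ are parallel in $T$, so they inherit the same spin structure. Hence the spin structure on $X$ extends over $X^*$, and we restrict it to $Y$. Form $W$ by attaching 2-handles to $Y\times D^2$ along $e_1\cup\ell_1$, $e_2\cup\ell_2$ and $\sigma$, framed so that the spin structure extends.

The first two handles cancel the 1-handles $e_1$ and $e_2$. After the cancellation, the 2-handle of $B_i\times S^1$ is attached along a loop homotopic in $X'$ to $r_i\ell_i(r_i')^{-1}\ell_i^{-1}$. This loop is the boundary of $\ell_i\times S^1$ cut along $\ell_i$. In $X'$ that disk has one hole, so the loop is freely homotopic to $\mu_i$.

Thus both $W$ and $N^\circ\times D^2$ are obtained from $X'\times D^2$ by attaching 2-handles along loops homotopic to $\mu_1,\mu_2,\sigma$. The inclusion $\partial(X'\times D^2)\to X'\times D^2$ is a $\pi_1$-isomorphism, and homotopic links in a 4-manifold are isotopic. So the attaching links agree. The framings also agree, since the same spin structure on $X'\times D^2$ extends over both manifolds.
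\end{proof}

\begin{proposition}\label{prop:upper}
The spin of every Dehn filling of $X$ has a $(15n+66,\,5n+22)$-trisection.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:trisect} with $k=5n+19$, $m=k-3$ and $c=3$. This gives a $(3k+3;\,k,\,k+3,\,k)$-trisection. Six stabilizations make it a $(3k+9,\,k+3)$-trisection.
\end{proof}

\subsection{Surfaces of low genus}

For the lower bound we need to position closed surfaces in $X$. We use throughout that $X$ is irreducible and that meridians are not null-homotopic.

\begin{lemma}\label{lem:thin}
The thin levels are incompressible in $X$. Consequently, a significant curve in a twisting surface $\Sigma$ that bounds a disk on one side of $\Sigma$ belongs to $\D^-(\Sigma)\cup\D^+(\Sigma)$.
\end{lemma}

\begin{proof}
It suffices to check incompressibility in each complementary region of the thin levels. It is clear in the products $F\times I$ lying between $F'$ and $F$. In the bottom region, a compressing disk for $F'$ would give a curve of $\D^-(\Sigma_0)$ disjoint from $c_1$, contrary to Lemma~\ref{lem:twist}. The top region is symmetric.

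Every other region is a union $L^-\cup_\Sigma L^+$. Here $L^\pm$ is a regular neighborhood of a spine consisting of a thin level, walls, and arcs. We follow Casson and Gordon \cite{CG}. Suppose that $D$ compresses the lower thin level, and sweep out the region by copies $\Sigma^t$ of $\Sigma$. Every regular level contains an essential curve of $D\cap\Sigma^t$, since otherwise $D$ could be moved into $L^-$. Such a curve that is innermost in $D$ belongs to $\D^-$ or $\D^+$.

Near the upper spine, the curves of intersection are meridians of arcs and lie in $\D^+$. Near the lower spine they are meridians of arcs, which lie in $\D^-$, together with a copy of $\partial D$. If that copy is the only curve, then it lies in $\D^+$ and is disjoint from a curve in $\D^-$. Otherwise, curves of both kinds occur in one level or in two levels separated by a single critical value. In every case $d(\D^-,\D^+)\le1$, a contradiction. The upper thin level is symmetric.

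For the last assertion, move the disk off the thin levels.
\end{proof}

\begin{definition}
Let $R$ be a union of consecutive pieces. A closed surface $Q$ is \emph{incompressible over $R$} if no compressing disk for $Q$ has its boundary in $\inter R$. Here the interior is taken relative to $X$.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $Q\subset X$ be a closed connected surface of genus at most $2h+2$. Suppose that $Q$ does not lie in a ball and is incompressible over $R$. After an isotopy, $Q$ meets every twisting surface in $\inter R$ in peripheral curves only. Moreover, in each piece contained in $\inter R$, every component of the intersection with $Q$ is one of the following:
\begin{enumerate}
\item an annulus lying in a collar of the walls;
\item a \emph{large} surface, parallel to $F$ with some or none of the marked annuli removed.
\end{enumerate}
There is at most one large component in all, and the collars can be chosen to fit together.
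\end{lemma}

\begin{proof}
The first part adapts Hartshorn's argument \cite{Har}. Let $\Sigma\times[0,1]$ be a neighborhood of a twisting surface in $\inter R$. Each of $\D^\pm$ contains a curve that can be pushed into a collar of $T$: either the boundary of a disk cutting off one of the solid tori, or a curve parallel to a marked annulus. After an isotopy supported in $\inter R$, we may therefore assume that $Q$ misses a curve of $\D^-$ in $\Sigma\times\{0\}$ and a curve of $\D^+$ in $\Sigma\times\{1\}$. Make the height function on $Q$ Morse, with distinct critical values.

We claim that some regular level meets $Q$ in no significant curve. Suppose not. Call a regular level \emph{negative} if its intersection with $Q$ misses a curve of $\D^-$ up to isotopy, and \emph{positive} if the same holds for $\D^+$. Otherwise call it \emph{neutral}. In a neutral level, every significant curve of intersection is essential in $Q$, by an innermost disk argument and Lemma~\ref{lem:thin}.

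Curves in the same regular interval, or in consecutive ones, can be made disjoint. Since level $0$ is negative and level $1$ is positive, either $d(\D^-,\D^+)\le3$, or there is a run of neutral intervals preceded by a negative one and followed by a positive one. In the latter case choose one level in each interval of the run. Their significant curves span a connected subgraph of the curve graph.

Consider two of these curves that are not isotopic in $\Sigma$ to any curve in the first or last chosen level. Suppose they cobound an annulus $A\subset Q$. A curve of $A$ in the first or last level that is inessential in $A$ is trivial in $\Sigma$. Capping off such curves turns subannuli of $A$ into homotopies in $\Sigma\times[0,1]$. If $A$ contained an essential curve in the first or last level, the nearest one would thus be isotopic in $\Sigma$ to one of our two curves. So it contains none, and the two curves are isotopic in $\Sigma$.

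The subgraph therefore has at most $3g(Q)$ vertices not represented in the first or last level. It follows that
\[ d(\D^-,\D^+)\le 3g(Q)+5\le 6h+11, \]
contrary to Lemma~\ref{lem:twist}. This proves the claim. We move the level it provides to $\Sigma$, and do this for each twisting surface in $\inter R$.

An innermost trivial curve in such a $\Sigma$ bounds a disk in $Q$, because $Q$ is incompressible over $R$. The two disks bound a ball whose interior misses $Q$, and we isotope $Q$ across it. The boundary of any compressing disk for the new surface can be moved off the new disk, so $Q$ remains incompressible over $R$. After finitely many steps only peripheral curves remain, and $Q$ meets each piece $E\subset\inter R$ in an incompressible surface.

Enlarge the walls of $E$ by collars in the twisting surfaces, so that they contain the boundary of $Q\cap E$. Move $Q\cap E$ off the disks of the boundary sums. A component in one of the solid tori is an annulus parallel into the wall. A handlebody without walls contains no component. By Waldhausen \cite[Section 3]{Wal}, a component in $F\times I$ is parallel to a subsurface of one end bounded by curves in the walls. The marked annuli are jointly nonseparating, so this subsurface is an annulus in a wall or is large. The regions of parallelism of the annuli are nested or disjoint, and give the required collars.

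Finally, a large component has Euler characteristic $-2h-2$, and its boundary is essential in $Q$. Since $-\chi(Q)\le4h+2$, there is at most one.
\end{proof}

Taking $R=X$, we see that an incompressible torus lies in a collar of $T$. So $X$ is atoroidal. We also see that every closed incompressible surface $G$ of genus at most $2h+2$ contains a curve parallel to a meridian. Hence $H_2(G;\eps)=0$.

\subsection{Lower bounds}

We now show that a splitting of low genus is an amalgamation along a surface passing through the middle of $X$.

\begin{lemma}\label{lem:middle}
Suppose $g(X)\le2h+2$. Then some thin surface from Theorem~\ref{thm:ST}, when positioned by Lemma~\ref{lem:normal} with $R=X$, has a large component in a middle piece.
\end{lemma}

\begin{proof}
Suppose not. For $3\le i\le13$, let $Z_i$ be the image of $H_2(E_i\cup E_{i+1};\eps)$ in $H_2(X;\eps)$. The twisting surfaces have no second homology, so $Z_i\ne0$ by Lemma~\ref{lem:homology}(3) and the Mayer--Vietoris sequence. Say that a submanifold \emph{carries} the classes in the image of its twisted second homology. This notion is invariant under isotopy.

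Let $G$ be a thin surface. Since $H_2(G;\eps)=0$, no nonzero class is carried by both sides of $G$. By assumption, $G$ can be isotoped to meet the middle pieces only within a collar of the walls. So one side of $G$ carries all the $Z_i$. Orient each edge of the tree of blocks toward this side, and let the block $B$ be a sink.

For each thin surface $G\subset\partial B$, let $X_G$ be the side not containing $B$. We claim that no nonzero $z\in Z_i$ is a sum of classes $z_G$ carried by the $X_G$. Indeed, $z_G=z-\sum_{G'\ne G}z_{G'}$ would be carried by both sides of $G$, and so would vanish.

Let $H$ be the Heegaard surface of $B$, and put
\[ R_1=E_3\cup\dots\cup E_8,\qquad R_2=E_9\cup\dots\cup E_{14}. \]
We show, by a sweepout argument like that of \cite{BSS}, that $H$ is isotopic to a surface incompressible over $R_1$ or over $R_2$. After an ambient isotopy, an edge of each of the two spines passes through $\inter R_1$. Let $H_s$, $0<s<1$, be the sweepout between the spines. As $\partial B$ is incompressible, compressing disks for $H_s$ may be taken in $B$.

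Suppose every $H_s$ has a compressing disk with boundary in $\inter R_1$ and another with boundary in $\inter R_2$. By strong irreducibility, for each $s$ all such disks lie on the same side. The existence of such a disk on a given side is an open condition on $s$, so the side is independent of $s$. But meridians of the two edges show that it differs for $s$ near $0$ and $s$ near $1$, a contradiction.

The surface $H$ does not lie in a ball, because it carries $\pi_1(B)$. So Lemma~\ref{lem:normal} applies to $H$ and one of the $R_j$. There are four consecutive pieces in $\inter R_j$, and at most one of them contains a large component. Hence two consecutive pieces meet $H$ only in a collar of the walls, and one side of $H$ in $X$ carries some $Z_i$.

That side is obtained from some of the $X_G$, and possibly a collar of $T$, by adding 0- and 1-handles. Every class it carries is therefore a sum of classes carried by the $X_G$. This contradicts the claim above.
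\end{proof}

\begin{proposition}\label{prop:lower}
$g(X)\ge6n$.
\end{proposition}

\begin{proof}
Since $2h+2>6n$, we may assume $g(X)\le2h+2$. Let $G$ be the thin surface given by Lemma~\ref{lem:middle}. Outside a collar $C\times I\times S^1$ of $T$, it is a copy of $F$ in a middle piece, with sides $X^-$ and $X^+$. Inside the collar it consists of two incompressible annuli. After an isotopy these are $\gamma_1\times S^1$ and $\gamma_2\times S^1$, for disjoint arcs $\gamma_1,\gamma_2\subset C\times I$. In particular $g(G)=h+2$.

The endpoints of the arcs are the four points $1,2,3,4$, in this cyclic order on one boundary circle of $C\times I$. Disjoint arcs in an annulus cannot have interleaved endpoints there. So either they join $1$ to $2$ and $3$ to $4$, or they join $2$ to $3$ and $4$ to $1$. Let $Y^\pm$ be the side of $G$ containing $X^\pm$.

In the first case, $Y^-$ is obtained from $X^-$ by attaching two separate regions of the form $(\text{surface})\times S^1$, each along a single annulus. Thus $Y^-$ retracts onto $X^-$, and Lemma~\ref{lem:homology}(1) gives
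\[ \rank\pi_1(Y^-)\ge h+2n+1. \]
The side $Y^+$ is obtained from $X^+$ by attaching an $\eps$-acyclic region along $\eps$-acyclic annuli. Lemma~\ref{lem:homology}(2) and \eqref{eq:rank} give
\[ \rank\pi_1(Y^+)\ge h+n+2. \]
In the second case the same inequalities hold with $Y^-$ and $Y^+$ exchanged.

One of the two sides has boundary $G$ and the other has boundary $G\cup T$. Hence $g(Y^-)+g(Y^+)\ge2h+3n+2$. Theorem~\ref{thm:ST} now gives
\[ g(X)\ge(2h+3n+2)-(h+2)=h+3n=6n. \qedhere \]
\end{proof}

It remains to assemble the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
The two bounds are Propositions~\ref{prop:upper} and~\ref{prop:lower}. The exterior $X$ is atoroidal, and $g(X)>2$ shows that $K_n$ is neither trivial nor a torus knot. So $K_n$ is hyperbolic, by Thurston's hyperbolization theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rieck \cite{Rieck} proved that all but finitely many Dehn fillings of an acylindrical manifold along an incompressible boundary torus lower its Heegaard genus by at most one. By Thurston's Dehn surgery theorem, all but finitely many fillings of $X$ are hyperbolic. Let $N_n$ be $1/q$ surgery on $K_n$ for a sufficiently large $q$. Then $N_n$ is a hyperbolic homology sphere with $g(N_n)\ge6n-1$, and Theorem~\ref{thm:knots} provides the trisection of its spin.
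\end{proof}

\end{document}
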